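\documentclass[aps,prb,onecolumn,amsmath,amssymb,eqsecnum,notitlepage]{revtex4-1}
\usepackage{hyperref}
\newcommand{\Cv}{\boldsymbol{\mathcal C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RR}{\mathbb R}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Complete classification of non-heating phases in M\"obius deformed Floquet conformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a conformal field theory (CFT) can remain stable under a periodic drive by $N$ M\"obius deformed Hamiltonians. In $1+1$ dimensions, Han and Wen solved this problem for $N=2$, and conjectured that their $2^N-1$ sufficient conditions are necessary for every $N$. We give a necessary and sufficient condition for every $N$ and every spacetime dimension $d\ge2$. A non-heating phase exists exactly when some average of the Hamiltonians is elliptic, or when their Casimir vectors form a closed spacelike polygon that obeys a parity rule. The conjecture turns out to be false for every $N\ge3$, but true for generic drives. Its corrected form involves at most four Hamiltonians at a time, and four is optimal. We also find the infimum of the heating rate over the phase diagram, and the exact stability threshold of multi-directional drives in higher dimensions.
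\end{abstract}
\maketitle

\section{Introduction}

Driven many-body systems tend to absorb energy, and it is seldom possible to decide exactly when they do not. CFTs with a spatially modulated energy density are an exception, because their time evolution is a conformal transformation. Wen and Wu used this fact to find heating and non-heating phases under a two-step drive~\cite{WW}. Later work treated the spatial structure of heating~\cite{Fan}, quasi-periodic and random sequences~\cite{Parts}, general deformations~\cite{General}, and smooth drives~\cite{Smooth}. Das, Das, Kundu and Sengupta extended the setup to higher dimensions~\cite{Das1,Das2}.

Here we ask which sequences of Hamiltonians admit a non-heating phase at all. For a CFT on the unit sphere $S^{d-1}$, we consider
\begin{equation}\label{H}
H(\Cv)=\int_{S^{d-1}} f(\vec n)\,T_{00}(\vec n)\,d\Omega,
\qquad f(\vec n)=\sigma^0+\vec\sigma\cdot\vec n .
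\end{equation}
The Casimir vector $\Cv=(\sigma^0,\vec\sigma)$ lies in Minkowski space $\RR^{1,d}$, with
\begin{equation}
\Cv\cdot\Cv=-(\sigma^0)^2+|\vec\sigma|^2 .
\end{equation}
The Hamiltonian is elliptic, parabolic or hyperbolic when $\Cv$ is timelike, null or spacelike. A drive applies nonzero $H(\Cv_1),\dots,H(\Cv_N)$ in turn, for durations $T_1,\dots,T_N>0$, and then repeats. A \emph{non-heating phase} is a nonempty open set of durations on which the energy stays bounded.

Han and Wen~\cite{HW} studied this question for one chirality in $d=2$. They showed that a non-heating phase exists if some Hamiltonian is elliptic. They also attached an indicator $\eta_{i_1\dots i_n}$, recalled in Eq.~\eqref{eta}, to each subsequence $i_1<\dots<i_n$, and showed that one negative indicator suffices. They proved that these $N$ layers of conditions are necessary for $N=2$, and conjectured necessity for all $N$. In higher dimensions, Ref.~\onlinecite{Das2} found no purely oscillatory phase in a numerical study of three-directional drives, and speculated that generic drives have none.

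There is a related result in control theory. Wu, Li, Zhang and Tarn showed that a bilinear system on $\mathrm{SU}(1,1)$ is controllable exactly when its total Hamiltonian can be made elliptic~\cite{Control}. Subsemigroups of this group are studied in Ref.~\onlinecite{HH}. Those problems allow arbitrarily many steps in any order, whereas here the number and order of the steps are fixed.

To state our results, let $K$ be the convex hull and $W$ the linear span of $\Cv_1,\dots,\Cv_N$. A \emph{block} $I$ is a nonempty set of steps that are consecutive in the cyclic order, and $W_I$ is the span of its Casimir vectors. We call $I$ \emph{detached} if $W_I\cap W_{I^c}=\{0\}$. In particular, the whole period is a detached block. The two relevant conditions are
\begin{equation}\label{AB}
\boxed{\begin{array}{ll}
\text{(A)}& K\text{ contains a timelike vector;}\\[4pt]
\text{(B)}& W\text{ is spacelike, }\ \sum_j s_j\Cv_j=0\text{ for some }s_1,\dots,s_N>0,\\
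&\text{and }\dim W_I\text{ is even for every detached block }I.
\end{array}}
\end{equation}

\begin{theorem}\label{T1}
For all $d\ge2$ and $N\ge1$, a non-heating phase exists if and only if (A) or (B) holds. It then occurs at arbitrarily short periods. Otherwise the durations with bounded energy have measure zero. For $d=2$, the same condition is necessary and sufficient for a non-heating phase of a single chirality.
\end{theorem}

The convex hull also fixes the slowest possible heating. Let $E(t)$ be the energy, starting from a scalar primary state of dimension $\Delta>0$.

\begin{theorem}\label{T2}
Suppose (A) fails, and let $\gamma=\min_{\Cv\in K}\sqrt{\Cv\cdot\Cv}$. Every piecewise continuous protocol $\Cv(t)\in K$, periodic or not, obeys
\begin{equation}\label{bound}
E(t)\ge\Delta\cosh\gamma t .
\end{equation}
For the periodic drive, the infimum of $\limsup_{t\to\infty}t^{-1}\log E(t)$ over all durations equals $\gamma$.
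\end{theorem}

The third result settles the conjecture.

\begin{theorem}\label{T3}
Consider one chirality in $d=2$, driven by non-elliptic Hamiltonians.
\begin{enumerate}
\item[(i)] For every $N\ge3$, there are $N$ pairwise non-commuting Hamiltonians that have a non-heating phase although no time-ordered indicator is negative.
\item[(ii)] If no $\eta_{ij}$ with $i<j$ vanishes, a non-heating phase exists if and only if some time-ordered $\eta_{ij}$ or $\eta_{ijk}$ is negative.
\item[(iii)] In general, a non-heating phase exists if and only if, for some increasing indices,
\begin{equation}\label{four}
\boxed{\eta_{ij}<0\quad\text{or}\quad\eta_{ijk}+\eta_{kji}<0\quad\text{or}\quad\eta_{ijkl}<0 .}
\end{equation}
The last alternative cannot be omitted.
\end{enumerate}
\end{theorem}

Section~\ref{sec:setup} describes the operator and energy evolution and proves Theorem~\ref{T2}. Section~\ref{sec:class} illustrates the classification for small $N$ and then treats general $N$. We conclude in Sec.~\ref{sec:concl}. The appendices contain the proofs of the parity rule, of the statements about one chirality, and of Theorem~\ref{T3}.

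\section{M\"obius deformed Floquet CFT}\label{sec:setup}

\subsection{Setup}

Up to additive constants, the operators~\eqref{H} are generators of the conformal algebra $\mathfrak{so}(2,d)$~\cite{Das1,Das2}. We use the vector representation. Write a vector of $\RR^{2,d}$ as $\xi=(a,x)$, with $x\in\RR^{1,d}$ and squared length $-a^2+x\cdot x$, and put $e=(1,0)$. Then $H(\Cv)$ corresponds to
\begin{equation}\label{X}
X(\Cv)\,(a,x)=(\Cv\cdot x,\;a\,\Cv).
\end{equation}
To see this, embed the spacetime cylinder as the null rays through $(a,x^0,\vec x)=(\sin t,-\cos t,\vec n)$. At $t=0$, the vector field~\eqref{X} is $f(\vec n)\partial_t$, as required. The overall sign convention for $X$ is immaterial, since it is reversed by $a\to-a$.

The evolution is represented by the solution of $\dot g(t)=X(\Cv(t))g(t)$ with $g(0)=1$. One period gives
\begin{equation}
G=e^{T_NX(\Cv_N)}\cdots e^{T_1X(\Cv_1)} .
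\end{equation}
For non-timelike vectors we write $|\Cv|=\sqrt{\Cv\cdot\Cv}$. Multiplying $\Cv_j$ by a positive number only rescales $T_j$, and changes neither (A) nor (B).

\subsection{Operator evolution in $1+1$ dimensions}

For $d=2$, write $f=\sigma^0+\sigma^+\cos\theta+\sigma^-\sin\theta$. This also covers a deformation with $q$ wavelengths around the circle, in units where one wavelength is $2\pi$. Chiral operators evolve by the M\"obius transformation~\cite{HW}
\begin{equation}
\Pi=M_1\cdots M_N,\qquad M_j=e^{T_jA_j/2},\qquad
A(\Cv)=\begin{pmatrix} i\sigma^0& i\sigma^+-\sigma^-\\ -i\sigma^+-\sigma^-&-i\sigma^0\end{pmatrix},
\end{equation}
where $A_j=A(\Cv_j)$. On the circle $z=e^{i\theta}$, the matrix $M_j$ is the flow of $\dot\theta=f_j(\theta)$ for a time $T_j$. The chiral sector is non-heating when $|\Tr\Pi|<2$. Direct multiplication gives
\begin{equation}\label{cliff}
A_iA_j+A_jA_i=2\,\Cv_i\cdot\Cv_j,\qquad
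\Tr(A_iA_jA_k)=2\det(\Cv_i,\Cv_j,\Cv_k).
\end{equation}
Identify $\xi$ with the matrix $a+A(x)$. By Eq.~\eqref{cliff}, step $j$ acts as $\xi\mapsto M_j\xi M_j$, so
\begin{equation}\label{tensor}
G\xi=\widetilde\Pi\,\xi\,\Pi,\qquad\widetilde\Pi=M_N\cdots M_1 .
\end{equation}
Thus $G$ is equivalent to $\widetilde\Pi\otimes\Pi^{\mathsf T}$. Its powers are bounded exactly when those of both $\Pi$ and $\widetilde\Pi$ are bounded.

For non-elliptic steps, the indicators of Ref.~\onlinecite{HW} are, up to positive factors,
\begin{equation}\label{eta}
\eta_{i_1\dots i_n}=\Tr(P_{i_1}\cdots P_{i_n}),\qquad P_j=|\Cv_j|+A_j .
\end{equation}
Each $P_j$ has rank one. From Eq.~\eqref{cliff},
\begin{align}
\eta_{ij}&=2\big(|\Cv_i||\Cv_j|+\Cv_i\cdot\Cv_j\big),\label{eta2}\\
\eta_{ijk}&=2\big[1+\Cv_i\cdot\Cv_j+\Cv_j\cdot\Cv_k+\Cv_i\cdot\Cv_k+\det(\Cv_i,\Cv_j,\Cv_k)\big],\label{eta3}
\end{align}
where the second formula is for unit spacelike vectors.

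\subsection{Energy evolution}\label{sec:energy}

We measure energy with the dilatation generator. In a scalar primary state it has expectation value $\Delta$, and the other standard generators have expectation value zero. For $d=2$ and $q\ge2$, the ground state used in Ref.~\onlinecite{HW} is such a state for the algebra generated by the drive, with $\Delta=c(q^2-1)/12q$.

The expectation values of the generators transform as a bivector. Hence $E(t)/\Delta$ is the determinant of the $2\times2$ block of $g(t)$ in the two time directions. By the Cartan decomposition, $g(t)$ is a product of two commuting boosts with rapidities $\lambda_1\ge|\lambda_2|$, multiplied on each side by an element of $\mathrm{SO}(2)\times\mathrm{SO}(d)$. Therefore
\begin{equation}\label{E}
E(t)=\Delta\cosh\lambda_1\cosh\lambda_2,\qquad\|g(t)\|=e^{\lambda_1}.
\end{equation}
The energy is thus bounded exactly on the set
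\begin{equation}
\mathcal S=\Big\{(T_1,\dots,T_N)\in(0,\infty)^N:\ \sup_{m\ge0}\|G^m\|<\infty\Big\}.
\end{equation}

We now prove Theorem~\ref{T2}. Follow the vector $g(t)e=(a(t),x(t))$. Its length is conserved, and Eq.~\eqref{X} gives
\begin{equation}\label{orbit}
a^2=1+x\cdot x,\qquad x(t)=\int_0^t a(t')\,\Cv(t')\,dt' .
\end{equation}
Let $\rho(t)=\int_0^ta\,dt'$. As long as $a$ stays positive, $x/\rho$ is an average of Casimir vectors and lies in $K$. Hence $a^2\ge1+\gamma^2\rho^2$. By continuity, $a\ge1$ at all times, and
\begin{equation}
\dot\rho=a\ge\sqrt{1+\gamma^2\rho^2}.
\end{equation}
Integration gives $\gamma\rho\ge\sinh\gamma t$, and so $a\ge\cosh\gamma t$. Since $a$ is an entry of the $2\times2$ block, $a\le\cosh\lambda_1\le E/\Delta$. This proves Eq.~\eqref{bound}.

For sharpness, take $T_j=\epsilon s_j$ with $s_j>0$ and $\sum_js_j=1$, and put $\Cv=\sum_js_j\Cv_j$. Then
\begin{equation}\label{HF}
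(G-1)/\epsilon=X(\Cv)+O(\epsilon).
\end{equation}
The eigenvalues of $X(\Cv)$ are $\pm|\Cv|$ and $d$ zeros. The spectral radius of $G$ acting on bivectors is therefore $1+\epsilon|\Cv|+o(\epsilon)$. Since $E/\Delta$ is a matrix element of the action on bivectors, its growth rate is at most $|\Cv|+o(1)$. We can choose $|\Cv|$ arbitrarily close to $\gamma$, which completes the proof.

\section{Classifying the M\"obius deformed Floquet CFT}\label{sec:class}

We first show what conditions (A) and (B) mean for short drives in $d=2$. The general proof in Sec.~\ref{sec:gen} does not depend on these examples.

\subsection{$N=1$ and $N=2$}

Condition (B) cannot hold here, since a relation between two nonzero vectors forces $\dim W=1$. Condition (A) holds if one Hamiltonian is elliptic. For two non-elliptic Hamiltonians,
\begin{equation}\label{pair}
(s_1\Cv_1+s_2\Cv_2)^2=(s_1|\Cv_1|-s_2|\Cv_2|)^2+s_1s_2\,\eta_{12}.
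\end{equation}
This is negative for some $s_1,s_2>0$ exactly when $\eta_{12}<0$. We recover the two-step classification of Ref.~\onlinecite{HW}.

\subsection{$N=3$}\label{sec:three}

Han and Wen considered the vectors $(1,\lambda\cos\theta_j,\lambda\sin\theta_j)$ with $\theta_j=2\pi(j-1)/3$. They found a negative two-step indicator for $1<\lambda<2$, and a negative three-step indicator for $\lambda>2$. The remaining value $\lambda=2$ is a counterexample to their conjecture. After normalization,
\begin{equation}\label{counter}
\Cv_1=\tfrac1{\sqrt3}(1,2,0),\qquad
\Cv_2=\tfrac1{\sqrt3}(1,-1,\sqrt3),\qquad
\Cv_3=\tfrac1{\sqrt3}(1,-1,-\sqrt3).
\end{equation}
These are unit spacelike vectors with mutual products $-1$ and determinant $2$. Thus $\eta_j=2$ and $\eta_{12}=\eta_{13}=\eta_{23}=\eta_{123}=0$. Their sum is nevertheless timelike. At $T_1=T_2=T_3=2\tau$, Eq.~\eqref{cliff} gives
\begin{equation}
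\Tr\Pi=2\big(\cosh^3\tau-3\cosh\tau\sinh^2\tau+2\sinh^3\tau\big)=3e^{-\tau}-e^{-3\tau}.
\end{equation}
This lies in $(0,2)$ for every $\tau>0$, so the entire diagonal is non-heating.

The indicators miss this phase for the following reason. Each $M_j$ is a positive multiple of $1+u_jP_j$, where $u_j$ runs from $0$ to $\infty$ with $T_j$. Up to a positive factor, $\Tr\Pi$ is then a polynomial in the $u_j$ whose nonconstant coefficients are the indicators. A negative indicator forces the trace to pass through zero, which is the sufficiency argument of Ref.~\onlinecite{HW}. In Eq.~\eqref{counter}, the trace falls below $2$ without ever changing sign.

\subsection{$N=4$}\label{sec:fourstep}

Let $v,w$ be linearly independent unit vectors that span a spacelike plane. The drive $(v,w,-v,-w)$ violates (A). It satisfies (B), because its only detached block is the whole period. Equation~\eqref{cliff} gives
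\begin{equation}\label{eta4}
\eta_{1234}=-4\big[1-(v\cdot w)^2\big]<0 .
\end{equation}
No proper subsequence satisfies (A) or (B), so all four steps are needed. The reordered drive $(v,-v,w,-w)$ has the detached block $(v,-v)$, whose span is one-dimensional, and it has no non-heating phase.

The mechanism behind (B) is the Thomas--Wigner rotation produced by a closed sequence of boosts (see, e.g., Ref.~\onlinecite{Wigner}). The parity rule decides whether such a rotation survives small changes of the durations.

\subsection{General $N$}\label{sec:gen}

We now prove Theorem~\ref{T1} in any dimension.

\emph{1. Condition (A) is sufficient.} This step is a perturbation argument of the kind familiar from Krein's theory of strong stability~\cite{Krein}. Timelike vectors form an open set, so we may choose a timelike $\Cv=\sum_js_j\Cv_j$ with all $s_j>0$. The plane spanned by $e$ and $(0,\Cv)$ is negative definite. On this plane $X(\Cv)$ has two nonzero imaginary eigenvalues, and on its orthogonal complement $X(\Cv)$ vanishes. Spectral projections depend continuously on the matrix, so every real matrix near $X(\Cv)$ has an invariant negative definite plane.

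By Eq.~\eqref{HF}, this applies to $G$ when $T_j=\epsilon s_j'$, with $\epsilon$ small and $s'$ near $s$. Since $G$ is an isometry, it also preserves the positive definite complement of the plane. It therefore preserves a Euclidean norm, and all these durations belong to $\mathcal S$.

\emph{2. Without (A), bounded energy requires a positive relation.} From now on, assume that (A) fails. Define
\begin{equation}
Z=\Big\{s\in\RR^N:\ \sum_js_j\Cv_j=0\Big\},\qquad Z_+=Z\cap(0,\infty)^N .
\end{equation}
Take durations in $\mathcal S$. The orbit~\eqref{orbit} is then bounded, and $1\le a(t)\le a_{\max}$ by Sec.~\ref{sec:energy}. After $m$ periods,
\begin{equation}
x=m\sum_js_j^{(m)}\Cv_j,\qquad T_j\le s_j^{(m)}\le a_{\max}T_j .
\end{equation}
Any limit point of $s^{(m)}$ lies in $Z_+$. Thus $\mathcal S$ is empty if $Z_+$ is empty.

Assume therefore that $Z_+\neq\emptyset$. Each $-\Cv_j$ is a positive combination of the other vectors, so their nonnegative combinations fill $W$. As (A) fails, the Minkowski product is positive semidefinite on $W$.

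\emph{3. Bounded orbits give closed polygons.} Every step preserves the surface
\begin{equation}
\mathcal H=\{(a,x):\ x\in W,\ a=\sqrt{1+x\cdot x}\},
\end{equation}
which contains $e$. For durations in $\mathcal S$, the averages $m^{-1}\sum_{n<m}G^ne$ have a limit point, and it is fixed by $G$. The function $\sqrt{1+x\cdot x}$ is convex on $W$, so this point satisfies $a\ge\sqrt{1+x\cdot x}$. Rescaling it gives a fixed point of $G$ in $\mathcal H$.

Use $x$ as the coordinate on $\mathcal H$. During step $j$, a point moves along a straight line, $\dot x=a\Cv_j$. The orbit of a fixed point $x_0$ is therefore a closed polygon, with vertices
\begin{equation}\label{vert}
x_j=x_0+\sum_{i\le j}s_i\Cv_i,\qquad s\in Z_+ .
\end{equation}
The polygon determines the durations:
\begin{equation}\label{Phi}
T_j=\Phi_j(x_0,s):=\int_0^{s_j}\frac{du}{\sqrt{1+(x_{j-1}+u\Cv_j)^2}} .
\end{equation}
Since $\dim W+\dim Z=N$, this defines a real analytic map $\Phi:W\times Z\to\RR^N$ between spaces of equal dimension. We have shown that $\mathcal S\subset\Phi(W\times Z_+)$.

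\emph{4. The span must be spacelike.} Otherwise $W$ contains a nonzero null vector. By semidefiniteness, it is orthogonal to all of $W$. Translating $x_0$ along it leaves $\Phi$ unchanged, so $\det d\Phi\equiv0$. By Sard's theorem, $\mathcal S$ has measure zero.

\emph{5. The parity rule.} Let $W$ be spacelike. If $G$ fixes $\xi\in\mathcal H$, it acts as a rotation on the complement of $\xi$ in $\RR e\oplus W$, and as the identity on $W^\perp\subset\RR^{1,d}$. Its powers are bounded, so
\begin{equation}\label{image}
\mathcal S=\Phi(W\times Z_+).
\end{equation}
If $\det d\Phi\equiv0$, this set has measure zero. Otherwise analyticity makes the determinant nonzero on a dense set, which includes points with arbitrarily small $s\in Z_+$. The inverse function theorem then gives a non-heating phase at arbitrarily short periods. In Appendix~\ref{app:parity} we prove that
\begin{equation}\label{parity}
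\boxed{\det d\Phi\not\equiv0\quad\Longleftrightarrow\quad\dim W_I\text{ is even for every detached block }I.}
\end{equation}
Together with Appendix~\ref{app:chiral}, which treats a single chirality, this proves Theorem~\ref{T1}.

\bigskip

We add two remarks on higher dimensions.

-- Let $f_j=1+\vec\beta_j\cdot\vec n$, and let $\delta$ be the distance from the origin to the convex hull of the $\vec\beta_j$. Here $Z_+$ is empty. A non-heating phase exists if $\delta<1$. If $\delta\ge1$, the energy is unbounded for all durations, and $\gamma=\sqrt{\delta^2-1}$. The drives of Ref.~\onlinecite{Das2} use mutually orthogonal directions. For these, $\delta^2$ is the minimum of $\sum_js_j^2\beta_j^2$ subject to $\sum_js_j=1$, so a non-heating phase exists exactly when
\begin{equation}
\sum_j\beta_j^{-2}>1 .
\end{equation}
For three directions with equal amplitudes this reads $|\beta|<\sqrt3$. Condition (A) is stable under small changes of all Casimir vectors. Purely oscillatory phases therefore occur for an open set of drives with any number of directions, contrary to the speculation in Ref.~\onlinecite{Das2}.

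-- For $d\ge3$, adding steps can destroy a non-heating phase. Take orthonormal spatial vectors $u,v,w$. The drive $(v,w,-v,-w)$ satisfies (B), whereas $(v,w,-v,-w,u,-u)$ has $\dim W=3$ and satisfies neither condition. No criterion that only asks for one suitable subsequence can be exact in these dimensions.

\section{Conclusion and Discussion}\label{sec:concl}

We have found exactly when a drive by the Hamiltonians~\eqref{H} has a non-heating phase, for any number of steps and in any dimension. There are two mechanisms. The first is an elliptic average Hamiltonian, which is insensitive to the order of the steps. The second is a Wigner rotation, which requires a spacelike span and depends on the order through the detached blocks. Both occur at high frequency, so slower driving cannot stabilize a sequence that has no non-heating phase at short periods. In $1+1$ dimensions, the $N$ layers of Ref.~\onlinecite{HW} reduce to three for generic drives, and to the corrected conditions~\eqref{four} in general.

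Two extensions remain open. If the two chiralities have independent envelopes, Theorem~\ref{T1} classifies each of them, but does not decide whether their non-heating regions overlap. For general smooth envelopes~\cite{General}, there is no finite-dimensional representation like Eq.~\eqref{X}, and a different argument will be needed.

\appendix

\section{The parity rule}\label{app:parity}

In this appendix $W$ is spacelike, $Z_+\ne\emptyset$, and $|\Cv_j|=1$. Call a drive \emph{regular} if $\det d\Phi\not\equiv0$. By Eq.~\eqref{image}, $\mathcal S$ has interior points for a regular drive, and measure zero otherwise. A cyclic relabeling of the steps conjugates $G$, so it preserves regularity.

We will use the following reformulation:
\begin{equation}\label{det}
I\text{ is detached}\quad\Longleftrightarrow\quad\sum_{j\in I}s_j\Cv_j=0\ \text{ for all }s\in Z .
\end{equation}
It holds because these partial sums range over exactly $W_I\cap W_{I^c}$. In particular, a detached block has a positive relation of its own and can be treated as a drive of the same kind.

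\subsection{Necessity}

For unconstrained $s\in\RR^N$, the map $(x_0,s)\mapsto(x_0,T)$ given by Eq.~\eqref{Phi} has a triangular Jacobian with positive diagonal. We may therefore use $(x_0,T)$ as local coordinates. In them, the closure condition $s\in Z$ says that $G$ fixes $x_0$. A vector in $\ker d\Phi$ is thus a variation with $\delta T=0$ and $R\,\delta x_0=\delta x_0$, where $R$ is the derivative of $G$ at its fixed point in $\mathcal H$.

Now $R$ is a rotation in $\mathrm{SO}(\dim W)$, and the fixed subspace of a rotation has even codimension. Hence, at every point,
\begin{equation}\label{mod2}
\dim\ker d\Phi\equiv\dim W\pmod 2 .
\end{equation}
A drive with odd $\dim W$ is therefore not regular.

More generally, let $I$ be detached with $\dim W_I$ odd. By Eq.~\eqref{det}, the sides in $I$ of any closed polygon close by themselves. For durations in $\mathcal S$, the evolution through $I$ alone thus fixes a point of $\mathcal H$ and has bounded powers. The block $I$ is not regular, so $(T_j)_{j\in I}$ is confined to a set of measure zero. Hence $\mathcal S$ has measure zero.

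\subsection{Sufficiency without proper detached blocks}

Suppose that $\dim W$ is even and that the whole period is the only detached block. By Eq.~\eqref{mod2}, it suffices to show that $d\Phi$ has rank at least $N-1$ somewhere. We prove that
\begin{equation}\label{wedge}
dT_1\wedge\dots\wedge dT_{N-1}\not\equiv0\quad\text{on }W\times Z .
\end{equation}

By Eq.~\eqref{det}, the vertices $x_0,\dots,x_{N-1}$ are distinct linear functions on $W\times Z$. The quadratic polynomials $Q_j=1+x_j\cdot x_j$ are then distinct as well. Indeed, $Q_j-Q_i=(x_j-x_i)\cdot(x_j+x_i)$ depends nontrivially on $x_0$ whenever $s$ is chosen with $x_j\neq x_i$. Each $Q_j$ has constant term $1$, and is irreducible over $\RR$ because it has no real zero. By unique factorization, no product of a nonempty subset of the $Q_j$ is the square of a real rational function.

Put $a_j=\sqrt{Q_j}$. We use a standard fact from Kummer theory~\cite{Lang}: if no nonempty subproduct of $Q_0,\dots,Q_{N-1}$ is a square in a field of characteristic zero, then the $2^N$ products of distinct square roots are linearly independent over that field. We apply it to the field of real rational functions on $W\times Z$.

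Define
\begin{equation}
u_j^-=\Cv_j\cdot x_{j-1},\qquad u_j^+=u_j^-+s_j,\qquad
\mu_j=Q_{j-1}-(u_j^-)^2=Q_j-(u_j^+)^2\ge1 .
\end{equation}
The integral~\eqref{Phi} equals $\operatorname{arcsinh}(u_j^+/\sqrt{\mu_j})-\operatorname{arcsinh}(u_j^-/\sqrt{\mu_j})$. Therefore
\begin{equation}\label{dT}
dT_j=\frac{\omega_j^+}{a_j}-\frac{\omega_j^-}{a_{j-1}},\qquad
\omega_j^\pm=du_j^\pm-\frac{u_j^\pm}{2\mu_j}\,d\mu_j ,
\end{equation}
where the forms $\omega_j^\pm$ have rational coefficients.

Substitute Eq.~\eqref{dT} into Eq.~\eqref{wedge}. There is one term for each choice of signs $\varepsilon_1,\dots,\varepsilon_{N-1}$. The parity of the power of $a_0$ in its denominator determines $\varepsilon_1$. The parity of the power of $a_1$ then determines $\varepsilon_2$, and so on. Different terms are thus rational forms times different products of square roots, and they cannot cancel. If Eq.~\eqref{wedge} were false, we would have
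\begin{equation}
\omega_1^{\varepsilon_1}\wedge\dots\wedge\omega_{N-1}^{\varepsilon_{N-1}}\equiv0
\end{equation}
for every choice of signs. At the origin of $W\times Z$, $\omega_j^-=du_j^-$ and $\omega_j^+-\omega_j^-=ds_j$. By multilinearity, every selection of one linear function from each pair $\{u_j^-,s_j\}$, $j<N$, would be linearly dependent.

To contradict this, choose $B\subset\{1,\dots,N\}$ so that $\{\Cv_j\}_{j\in B}$ is a basis of $W$. Select $u_j^-$ for $j\in B$ and $s_j$ for $j\notin B$. If these $N$ functions vanish at a point, the closure relation gives $s=0$. Then $\Cv_j\cdot x_0=0$ for all $j\in B$, so $x_0=0$. The $N$ functions are thus independent on the $N$-dimensional space $W\times Z$, and so are the first $N-1$ of them. This proves Eq.~\eqref{wedge}.

\subsection{Sufficiency in general}

We use induction on $N$. Suppose the parity rule holds and there is a proper detached block $I$. After a cyclic relabeling, the period consists of $I$ followed by $J=I^c$. Then $G=G_JG_I$ and $W=W_I\oplus W_J$, where the sum need not be orthogonal.

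Both shorter drives obey the parity rule. To check this, let $I'$ be a proper detached block of the cyclic drive $I$. One of $I'$ and $I\setminus I'$ is also a block of the full drive. It is detached there, because $W=W_{I'}\oplus W_{I\setminus I'}\oplus W_J$. Its span has even dimension, and since $\dim W_I$ is even, so does the span of the other. The argument for $J$ is the same.

By induction, $I$ is regular, so its Jacobian is nonzero at polygons with arbitrarily small $x_0$. For any $\epsilon>0$, there is thus an open set of durations on which $G_I$ fixes a vector $(1,y_I)$ with $y_I\in W_I$ and $|y_I|<\epsilon$. The same holds for $J$.

The orthogonal projections onto $W_I$ and $W_J$ define an isomorphism $W\to W_I\times W_J$. Let $y\in W$ have projections $y_I$ and $y_J$. For small enough $\epsilon$, we have $|y|<1$. Since $G_I$ acts trivially on $W_I^\perp$, it fixes $(1,y)$, and so does $G_J$. Hence $G$ fixes a point of $\mathcal H$. The product of the two open sets lies in $\mathcal S$, so the full drive is regular. This completes the proof of Eq.~\eqref{parity}.

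\section{A single chirality}\label{app:chiral}

Let $d=2$. If (A) or (B) holds, Eq.~\eqref{tensor} shows that $\Pi$ has bounded powers on an open set of durations. There it is elliptic or equal to $\pm1$. Since $\partial\Pi/\partial T_1\ne0$, it is elliptic somewhere.

Conversely, suppose that $|\Tr\Pi|<2$ somewhere and that (A) fails. Extend each envelope to the closed unit disk by $f(\vec p)=\sigma^0+\vec\sigma\cdot\vec p$. Every vector in $K$ has $|\sigma^0|\le|\vec\sigma|$, so its envelope has a nonpositive minimum and a nonnegative maximum on the disk. The minimax theorem then gives points $\vec p_\pm$ in the disk such that
\begin{equation}\label{sep}
f_j(\vec p_-)\le0\le f_j(\vec p_+)\qquad\text{for all }j .
\end{equation}

If $\vec p_-\ne\vec p_+$, every $f_j$ is nondecreasing along the line from $\vec p_-$ to $\vec p_+$. We can move the two points apart along this line until they reach the circle, keeping Eq.~\eqref{sep}. Every flow $\dot\theta=f_j(\theta)$ then maps the counterclockwise arc from $\vec p_+$ to $\vec p_-$ into itself. So $\Pi$ has a fixed point on the circle, which contradicts $|\Tr\Pi|<2$. If $\vec p_-=\vec p_+$ lies on the circle, it is a common fixed point, and we reach the same contradiction.

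All the $f_j$ therefore vanish at one interior point $\vec p$. Equivalently, all the $\Cv_j$ are orthogonal to the timelike vector $\nu=(-1,\vec p)$. The invertible matrix $A(\nu)$ anticommutes with each $A_j$, so it conjugates $\Pi$ to $M_1^{-1}\cdots M_N^{-1}=\widetilde\Pi^{-1}$. Both $\Pi$ and $\widetilde\Pi$ are thus elliptic on a common open set. By Eq.~\eqref{tensor}, $\mathcal S$ has interior points, and Sec.~\ref{sec:gen} gives (B).

\section{The indicators}

\subsection{Counterexamples for every $N\ge3$}

Take the vectors~\eqref{counter}, for which $P_j^2=2P_j$. Since $\eta_{12}=\eta_{123}=0$, the product $P_1P_2$ has zero trace against $1$, $P_1$, $P_2$ and $P_3$. These four matrices form a basis, so $P_1P_2=0$.

Consider the drive that applies $\Cv_1-r\Cv_2$ for $r=0,1,\dots,N-3$, then $\Cv_2$, and then $\Cv_3$. No two of these vectors are proportional, so the Hamiltonians do not commute. Condition (A) holds, so there is a non-heating phase.

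The vector $\Cv_1-r\Cv_2$ has length $1+r$, and its matrix is $P^{(r)}=P_1+r(2-P_2)$. All these rank-one matrices annihilate the image of $P_2$, so they have the same kernel. It follows that
\begin{equation}
P^{(r)}P_2=0,\qquad P^{(r)}P^{(r')}=2(1+r')P^{(r)},\qquad\Tr(P^{(r)}P_3)=4r .
\end{equation}
Together with $\Tr(P_2P_3)=0$ and the positive traces of the individual matrices, these relations show that every time-ordered indicator is nonnegative. This proves Theorem~\ref{T3}(i).

\subsection{Reduction to four layers}

A negative time-ordered indicator implies a non-heating phase~\cite{HW}. Conditions (A) and (B) are unchanged when the drive is reversed, so a negative $\eta_{kji}$ also suffices. Each alternative in Eq.~\eqref{four} is therefore sufficient.

For necessity, suppose that a non-heating phase exists and that all $\eta_{ij}\ge0$. Normalize the hyperbolic vectors to unit length. For three of them, labeled $1,2,3$, put $b_{ij}=\eta_{ij}/4$ and $b=b_{12}+b_{13}+b_{23}$. Equations~\eqref{eta2} and~\eqref{eta3} give
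\begin{equation}
\eta_{123}+\eta_{321}=8(b-1).
\end{equation}
The triple thus satisfies Eq.~\eqref{four} when $b<1$. If instead $b\ge1$, we use the identity
\begin{equation}\label{sos}
\Big(\sum_{i=1}^3s_i\Cv_i\Big)^2=\sum_{i<j}\frac{b_{ij}}{b}\Big[(s_i+s_j-s_k)^2+4(b-1)s_is_j\Big],
\end{equation}
where $k$ is the remaining index. It is checked by comparing coefficients, and it expresses part of the known criterion for copositive $3\times3$ matrices~\cite{Hadeler}. For positive $s_i$, the right side is nonnegative. It is strictly positive if, in addition, all $b_{ij}>0$.

\emph{Case (A).} By Carath\'eodory's theorem for cones in $\RR^3$, a positive combination of at most three vectors is timelike. By Eq.~\eqref{pair}, two vectors do not suffice. None of the three is null: a null vector has $\Cv_i\cdot\Cv_j=\eta_{ij}/2\ge0$ with the others, so it could be dropped. Equation~\eqref{sos} now forces $b<1$.

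\emph{Case (B).} Here $W$ is a Euclidean plane, filled by the nonnegative combinations of the $\Cv_j$. Suppose that three pairwise independent vectors have a positive combination equal to zero. They have $b_{ij}>0$, so Eq.~\eqref{sos} again forces $b<1$.

Such a triple exists if some $-\Cv_j$ does not occur in the drive, because $-\Cv_j$ is then a positive combination of two independent vectors of the drive. It also exists if all opposites occur and the vectors lie on at least three lines, because we can then choose the signs in a linear relation. The only remaining case is a drive made of $\pm v$ and $\pm w$, with all four vectors present.

In that case, the steps $\pm v$ cannot form a single block, since it would be detached with a one-dimensional span. They form at least two maximal cyclic runs. Both signs occur, so we can pick a step $v$ and a step $-v$ in different runs. These cut the period into two arcs, each containing steps $\pm w$. For the same reason, we can pick $w$ and $-w$ in different arcs. Up to renaming, the four chosen steps occur in the order $(v,w,-v,-w)$, and their indicator is negative by Eq.~\eqref{eta4}.

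This proves the necessity of Eq.~\eqref{four}. The drive in Sec.~\ref{sec:fourstep} shows that its last alternative is needed, which completes part (iii).

For part (ii), it remains to treat a drive with a non-heating phase and all $\eta_{ij}>0$. Opposite vectors have $\eta_{ij}=0$ and cannot occur. The argument above therefore yields a triple with $\eta_{123}+\eta_{321}<0$. Writing each rank-one matrix $P_j$ as a column times a row gives
\begin{equation}
\eta_{123}\,\eta_{321}=\eta_{12}\,\eta_{23}\,\eta_{13}>0 .
\end{equation}
Both three-step indicators are thus negative, including the time-ordered one. This proves part (ii).

\end{document}
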